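\documentclass[10pt, notitlepage]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\op{\mathrm{op}}
\def\Pol{\mathrm{Pol}}
\def\Irr{\mathrm{Irr}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Traces and Invariant States of Discrete Quantum Groups\\ via a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a discrete quantum group with compact dual $\widehat{\G}$. We give a short proof of Anderson-Sackaney's theorem that the tracial states on $C_u(\widehat{\G})$, or on $C_r(\widehat{\G})$, coincide with the states invariant under the adjoint action of $\G$. The proof treats one irreducible representation at a time. It uses the unitarity of that representation and of its conjugate, the expansion of one square, and the Cauchy--Schwarz inequality. Convolution, idempotent states and quantum subgroups are not needed. As consequences, we find that a KMS state for the scaling group is a trace at every real inverse temperature, and we recover the characterization of amenability of $\G$ by nuclearity and the existence of a trace.
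\end{abstract}

\tableofcontents

\section{Introduction}
For a discrete group $G$, a state on the reduced $C^*$-algebra $C_r(\widehat{G})$ is a trace exactly when conjugation by $G$ preserves it. This observation turns questions about traces into questions about dynamics. It underlies the theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} that all traces on $C_r(\widehat{G})$ are supported on the amenable radical.

For a discrete quantum group (DQG) $\G$, one conjugates by unitary matrices over $C_r(\widehat{\G})$, and the two conditions no longer look alike. Kalantar, Kasprzak, Skalski and Vergnioux \cite[Lemma 5.2]{KKSV} identified the $\G$-invariant states with the KMS states for the scaling group at inverse temperature $1$ (see also Izumi \cite{I}). If $\G$ is unimodular, the scaling group is trivial and these are the traces. Anderson-Sackaney \cite{AS} discovered that unimodularity can be dropped. The purpose of this paper is to give an elementary proof of that result.

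\medskip\noindent
{\bf Theorem \ref{main}} (\cite{AS}){\bf .} {\it Let $\G$ be a DQG and let $A$ be $C_u(\widehat{\G})$, $C_r(\widehat{\G})$, or any other $C^*$-completion of $\Pol(\widehat{\G})$. The tracial states and the $\G$-invariant states on $A$ are the same.}
\medskip

The proof in \cite[Section 3.3]{AS}, which is the only earlier proof of the full equivalence that we know of, is a reduction to the unimodular case. The Ces\`aro means of the convolution powers of the state produce an idempotent state. The characterization of Haar idempotents by their null spaces then produces a closed quantum subgroup of $\widehat{\G}$. An argument with group-like projections, credited there to Vaes, shows that the original state factors through this subgroup. Finally, invariance is transferred between $\G$ and the dual of the subgroup, and the subgroup is shown to be of Kac type.

We replace this whole reduction by one identity between real numbers. Let $[u_{ij}]$ be an irreducible unitary representation of $\widehat{\G}$, written in an eigenbasis of its Woronowicz matrix, whose eigenvalues are $q_1,\dots,q_n>0$. Take $\beta=0$ if the state $\mu$ is tracial and $\beta=1$ if it is invariant. Expanding the square will show that
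$$\sum_{i,j} q_i^{-\beta}\big(q_i^{1+\beta}-q_j^{1+\beta}\big)^2\,\mu(u_{ij}u_{ij}^*)=0 .$$
So the coefficients $u_{ij}$ with $q_i\neq q_j$ are null for $\mu$. On the remaining coefficients, traciality and invariance impose the same condition. Both implications follow at once.

Parts of this have close precedents. Lemma \ref{algebraic} is \cite[Lemma 5.2]{KKSV} in coordinates, and we include its two-line proof. For \emph{traces}, it is known that the coefficients with $q_i\ne q_j$ are null. Indeed, So\l tan's construction \cite[Appendix A]{S} shows that traces factor through the maximal Kac quantum subgroup (see \cite[Section 2.3]{NY} and \cite[Proposition 3.1]{FSW}), and these coefficients generate the ideal of that subgroup \cite[Section 3]{FFS}. The idea of applying a trace to unitarity relations and using positivity to eliminate generators appears in the computation of the Kac quotient of $O_F^+$ by Das, Franz and Skalski \cite{DFS}. The square itself is borrowed from the theory of finite Markov chains (Remark \ref{markov}). Our contribution is to observe that this one computation handles traces and invariant states together, for every $\G$. None of the results quoted in this paragraph is assumed in our proof.

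The same computation applies at other temperatures.

\medskip\noindent
{\bf Corollary \ref{kms}.} {\it Let $\beta\in\R$. The $\beta$-KMS states on $A$ for the scaling group are exactly the tracial states.}
\medskip

It also gives a direct route to the application in \cite{AS} that answered, for DQGs, a question from the work of Ng and Viselter \cite{NV} and Crann \cite{C}.

\medskip\noindent
{\bf Corollary \ref{nuclear}} (\cite{AS}){\bf .} {\it A DQG $\G$ is amenable exactly when $C_r(\widehat{\G})$ is a nuclear $C^*$-algebra with a tracial state.}
\medskip

Section 2 fixes notation and writes the definition of invariance in terms of matrix coefficients. Section 3.1 contains the complete proof of Theorem \ref{main}, and Section 3.2 contains the two corollaries.

\section{Background on Quantum Groups}
\subsection{Discrete Quantum Groups and Their Duals}
Let $\G$ be a DQG and $\widehat{\G}$ its dual compact quantum group. For each class $\pi\in\Irr(\widehat{\G})$ of irreducible representations, choose a unitary representative $U^\pi=[u^\pi_{ij}]$, of size $n_\pi$. We use two textbook facts from Woronowicz's theory (see \cite{W} or \cite[Chapter 1]{NT}).
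\begin{itemize}
\item The coefficients $u_{ij}^\pi$ span a unital $*$-algebra $\Pol(\widehat{\G})$. The algebras $C_u(\widehat{\G})$ and $C_r(\widehat{\G})$ are $C^*$-completions of it.
\item The conjugate representation $\overline{U^\pi}=[(u^\pi_{ij})^*]$ is unitarizable: there is a positive invertible scalar matrix $Q_\pi$, the {\bf Woronowicz matrix}, such that $Q_\pi^{1/2}\,\overline{U^\pi}\,Q_\pi^{-1/2}$ is unitary \cite[Section 1.4]{NT}.
\end{itemize}
The normalization of $Q_\pi$ plays no role. For a scalar unitary $Y$, replacing $U^\pi$ by $YU^\pi Y^*$ replaces $Q_\pi$ by $\overline{Y}Q_\pi\overline{Y}^{\,*}$. We therefore choose the representatives so that each $Q_\pi$ is diagonal.

From now on we suppress $\pi$ and write $U=[u_{ij}]$ and $Q=\mathrm{diag}(q_1,\dots,q_n)$. Unitarity of $U$ and of $[(q_i/q_j)^{1/2}u_{ij}^*]$ amounts to the relations
\begin{align}
\sum_k u_{ik}u_{jk}^*&=\delta_{ij}1, & \sum_k u_{ki}^*u_{kj}&=\delta_{ij}1,\label{U}\\
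\sum_k q_k\,u_{ki}u_{kj}^*&=q_i\,\delta_{ij}1, & \sum_k q_k^{-1}u_{ik}^*u_{jk}&=q_i^{-1}\delta_{ij}1.\label{V}
\end{align}

\subsection{The Adjoint Action}
Throughout, $A$ is an arbitrary $C^*$-completion of $\Pol(\widehat{\G})$. The algebra $c_0(\G)$ is the $c_0$-sum of the matrix algebras $M_{n_\pi}$, so $M(c_0(\G)\otimes_{min}A)=\prod_\pi M_{n_\pi}(A)$. With the conventions of \cite{AS}, the fundamental unitary of $\G$, with second leg in $A$, is the element $W$ of this product given by $W^*=(U^\pi)_\pi$. The {\bf adjoint action} of $\G$ on $A$ is
$$\ad(a)=W^*(1\otimes a)W=\big(U^\pi(1\otimes a)(U^\pi)^*\big)_\pi .$$

\begin{defn}
A state $\mu$ on $A$ is {\bf $\G$-invariant} when $(\id\otimes\mu)(\ad(a))=\mu(a)1$ for all $a\in A$. Entry by entry, this means that
\begin{equation}\label{inv}
\sum_k\mu(u_{ik}\,a\,u_{jk}^*)=\delta_{ij}\,\mu(a)\qquad\text{for all $\pi$, $i$, $j$ and all $a\in A$.}
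\end{equation}
\end{defn}

\section{Traces and Invariance}
\subsection{\texorpdfstring{$\G$}{G}-Invariant States and Tracial States}
For a state $\mu$ on $A$ and $\beta\in\R$, consider the condition
\begin{equation}\tag{$K_\beta$}
q_i^{\beta}\,\mu(a\,u_{ij})=q_j^{\beta}\,\mu(u_{ij}\,a)\qquad\text{for all $\pi$, $i$, $j$ and all $a\in A$.}
\end{equation}
The coefficients span a dense subspace of $A$, so $(K_0)$ says that $\mu$ is tracial.

\begin{lem}[cf. {\cite[Lemma 5.2]{KKSV}}]\label{algebraic}
A state $\mu$ on $A$ is $\G$-invariant if and only if it satisfies $(K_1)$.
\end{lem}
\begin{proof}
Suppose $\mu$ is invariant. Apply \eqref{inv} to the elements $au_{lj}$, and then use the first relation in \eqref{V}:
$$q_i\,\mu(au_{ij})=\sum_l q_l\,\delta_{il}\,\mu(au_{lj})=\sum_{k,l}q_l\,\mu(u_{ik}\,a\,u_{lj}u_{lk}^*)=q_j\,\mu(u_{ij}a).$$
Suppose $(K_1)$ holds. Apply it to the elements $au_{jk}^*$, and then use the second relation in \eqref{V}:
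\[\sum_k\mu(u_{ik}\,a\,u_{jk}^*)=\sum_k q_iq_k^{-1}\mu(a\,u_{jk}^*u_{ik})=\delta_{ij}\,\mu(a).\qedhere\]
\end{proof}

\begin{lem}\label{square}
Suppose a state $\mu$ on $A$ satisfies $(K_\beta)$ for some $\beta\neq-1$. If $q_i\neq q_j$, then $\mu(u_{ij}a)=\mu(au_{ij})=0$ for all $a\in A$.
\end{lem}
\begin{proof}
Put $m_{ij}=\mu(u_{ij}u_{ij}^*)\geq0$. Then
\begin{equation}\label{sums}
\sum_j m_{ij}=1,\qquad \sum_i q_i\,m_{ij}=q_j,\qquad \sum_i q_i^{-\beta}m_{ij}=q_j^{-\beta}.
\end{equation}
The first two equalities come from applying $\mu$ to the first relations in \eqref{U} and \eqref{V}. For the third, $(K_\beta)$ with $a=u_{ij}^*$ gives $q_i^{-\beta}m_{ij}=q_j^{-\beta}\mu(u_{ij}^*u_{ij})$, and we sum over $i$ using the second relation in \eqref{U}.

Now expand the square, and apply the three equalities in \eqref{sums} to the three terms in turn:
\begin{align*}
\sum_{i,j}q_i^{-\beta}\big(q_i^{1+\beta}-q_j^{1+\beta}\big)^2m_{ij}
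&=\sum_{i,j}\big(q_i^{2+\beta}-2\,q_i\,q_j^{1+\beta}+q_i^{-\beta}q_j^{2+2\beta}\big)m_{ij}\\
&=\sum_i q_i^{2+\beta}-2\sum_j q_j^{2+\beta}+\sum_j q_j^{2+\beta}=0.
\end{align*}
Every summand on the left is non-negative and $1+\beta\ne0$, so $m_{ij}=0$ whenever $q_i\neq q_j$. For such $i,j$, the Cauchy--Schwarz inequality gives $|\mu(u_{ij}a)|^2\leq m_{ij}\,\mu(a^*a)=0$, and then $(K_\beta)$ gives $\mu(au_{ij})=0$.
\end{proof}

\begin{thm}\label{main}
Let $\G$ be a DQG and let $A$ be $C_u(\widehat{\G})$, $C_r(\widehat{\G})$, or any other $C^*$-completion of $\Pol(\widehat{\G})$. The tracial states and the $\G$-invariant states on $A$ are the same.
\end{thm}
\begin{proof}
By Lemma \ref{algebraic}, we must show that a state satisfying one of $(K_0)$ and $(K_1)$ satisfies the other. When $q_i=q_j$, the two conditions are the same equation. When $q_i\neq q_j$, both read $0=0$ by Lemma \ref{square}.
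\end{proof}

\begin{rem}\label{markov}
The equalities \eqref{sums} say that $[m_{ij}]$ is the transition matrix of a finite Markov chain with two strictly positive stationary measures, $(q_i)_i$ and $(q_i^{-\beta})_i$. It is classical that the ratio of two such measures does not change along a transition of positive probability. The sum in Lemma \ref{square} is, up to normalization, the Dirichlet energy of that ratio.
\end{rem}

\subsection{KMS States and Amenability}
The corollaries involve two further standard objects (see \cite[Section 1.7]{NT}). The {\bf scaling group}, extended analytically on $\Pol(\widehat{\G})$, and the {\bf unitary antipode} are given by
$$\tau_z(u_{jk})=(q_j/q_k)^{\mathrm{i}z}\,u_{jk}\qquad\text{and}\qquad R(u_{kj})=(q_j/q_k)^{1/2}\,u_{jk}^*.$$
The map $R$ extends to a $*$-antiautomorphism of $C_r(\widehat{\G})$. We call a state $\mu$ on $A$ {\bf $\beta$-KMS} for the scaling group if $\mu(ab)=\mu(\tau_{\mathrm{i}\beta}(b)a)$ for all $a\in A$ and $b\in\Pol(\widehat{\G})$. This is exactly $(K_\beta)$.

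\begin{cor}\label{kms}
Let $\beta\in\R$. The $\beta$-KMS states on $A$ for the scaling group are exactly the tracial states.
\end{cor}
\begin{proof}
We first check that Lemma \ref{square} also holds for $\beta=-1$. Put $r_{ij}=q_i/q_j$. Condition $(K_{-1})$ gives $\mu(u_{ij}^*u_{ij})=r_{ij}m_{ij}$, so the second relation in \eqref{V} yields $\sum_j r_{ij}^2m_{ij}=1$. Together with the first two equalities in \eqref{sums}, this gives
$$\sum_{i,j}(r_{ij}-1)^2m_{ij}=n-2n+n=0,$$
and we conclude as in Lemma \ref{square}. The proof of Theorem \ref{main} now applies with any $(K_\beta)$ in place of $(K_1)$.
\end{proof}

Recall that $\widehat{\G}$ is {\bf coamenable} if the counit $u_{ij}\mapsto\delta_{ij}$ extends continuously to $C_r(\widehat{\G})$. By Tomatsu's theorem \cite{T}, this is equivalent to amenability of $\G$, and by \cite{BT} it implies that $C_r(\widehat{\G})$ is nuclear. For the converse, we follow the familiar argument for groups (see \cite[Section 2.6]{BO}, and \cite{BMT} for the result when the Haar state is tracial). Lemma \ref{square} lets it run with an arbitrary trace.

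\begin{cor}\label{nuclear}
A DQG $\G$ is amenable exactly when $C_r(\widehat{\G})$ is a nuclear $C^*$-algebra with a tracial state.
\end{cor}
\begin{proof}
Let $A=C_r(\widehat{\G})$. If $\G$ is amenable, then by the results just recalled $A$ is nuclear and the counit extends to a character of $A$, which is a tracial state.

Suppose $A$ is nuclear and $\mu$ is a tracial state on $A$. Left and right multiplication on the GNS space of $\mu$ are commuting representations of $A$ and $A^{\op}$. Hence $\varphi(a\otimes b^{\op})=\mu(ab)$ defines a state on $A\otimes_{max}A^{\op}=A\otimes_{min}A^{\op}$. Regard $R$ as a $*$-isomorphism $A\to A^{\op}$, and let $\Delta:A\to A\otimes_{min}A$ be the coproduct, so that $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. The state $\psi=\varphi\circ(\id\otimes R)\circ\Delta$ on $A$ satisfies
$$\psi(u_{ij})=\sum_k(q_j/q_k)^{1/2}\mu(u_{ik}u_{jk}^*)=\sum_k\mu(u_{ik}u_{jk}^*)=\delta_{ij}.$$
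The middle equality holds because, by Lemma \ref{square}, $\mu(u_{ik}u_{jk}^*)=\overline{\mu(u_{jk}u_{ik}^*)}=0$ when $q_j\neq q_k$. Thus $\psi$ extends the counit, so $\widehat{\G}$ is coamenable and $\G$ is amenable.
\end{proof}

\end{document}
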